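\documentclass[11pt]{amsart}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{On K\"ahler groups which are surface-by-abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bregman and Zhang that a K\"ahler group with a normal surface subgroup of genus $g\geq 2$ and abelian quotient is virtually a product. The tools are linear algebra, a comparison of growth rates, and a fibration criterion of Beauville which needs only classical Hodge theory. Neither mapping class groups nor harmonic maps are used.
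\end{abstract}

\maketitle

\section{Introduction}

A group is called \emph{K\"ahler} when it is the fundamental group of a compact K\"ahler manifold. The basic examples are $\Z^{2n}$ and the group $S_g=\pi_1(\Sigma_g)$ of a closed orientable surface of genus $g$. Products and finite index subgroups of K\"ahler groups are K\"ahler, and every K\"ahler group has even first Betti number; see \cite{ABCKT96} for background.

Our subject is the following theorem, which says that twisting the product of the two basic examples gives virtually nothing new.

\begin{thm}[Bregman--Zhang \cite{BZ16}]\label{Main}
Consider an extension
\begin{equation}\label{Extension}
1\rightarrow S_g\rightarrow E\rightarrow A\rightarrow 1
\end{equation}
with $g\geq 2$ and $A$ finitely generated abelian. If $E$ is K\"ahler, then some subgroup of finite index in $E$ is isomorphic to $S_g\times\Z^r$, where $r$ is even.
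\end{thm}

\begin{rmk}
The statement fails in genus one, as is pointed out in \cite{BZ16}. In our proof the genus enters through the inequality $2g-2>0$, which guarantees that a certain vector space is nonzero.
\end{rmk}

The two written proofs known to us start from the structure of abelian subgroups of the mapping class group \cite{BLM83}, and hence from Nielsen--Thurston theory. Bregman and Zhang go on to use Thurston's hyperbolization of mapping tori, the Carlson--Toledo factorization theorem, formality, and Hadari's theorem on the homology of finite covers. Nicol\'as \cite[Corollary 30]{Nic22} later found a shorter route, as an application of a more general theorem. For reducible monodromy he extends the action of $S_g$ on a Bass--Serre tree to a finite index subgroup of $E$ and applies the Gromov--Schoen theory of harmonic maps to trees \cite{GS92}. Pseudo-Anosov monodromy needs a separate argument. A third proof, by Arizmendi and Py, is mentioned in \cite{BZ16}. We know of no written account of it and cannot compare it with ours.

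The proof given here never classifies the monodromy. It rests on two elementary facts which hold for \emph{every} extension (\ref{Extension}), K\"ahler or not. First, a finite index subgroup of $E$ has a non-unitary character with nonzero first cohomology (Proposition \ref{Character}). Second, if $E$ maps onto a cocompact Fuchsian group with finitely generated kernel, then $E$ is virtually a product (Proposition \ref{Growth}). For K\"ahler groups, Beauville's twisted form of the Castelnuovo--de Franchis lemma \cite{Bea92} leads from the conclusion of the first fact to the hypothesis of the second. We include a proof of Beauville's result in Section \ref{Hodge}, so that the whole argument can be checked from classical material.

Several of the ideas have earlier sources. Kronecker's theorem is applied to characters of K\"ahler groups by Beauville \cite{Bea92} and Delzant \cite{Del08}. Proposition \ref{Character} is close in spirit to Breuillard's construction of affine actions of metabelian groups \cite{Bre07}. The plan of finding a fibration whose kernel meets $S_g$ trivially is also that of Nicol\'as. He gets the trivial intersection from a faithful action on a tree. The main point of the present paper is that it holds automatically, so that any fibration will do.

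\section{A restriction on K\"ahler groups}

A \emph{character} of a group $G$ is a homomorphism $\psi:G\rightarrow\C^*$. It is \emph{unitary} if $|\psi|\equiv 1$. We write $\C_\psi$ for $\C$ with $G$ acting through $\psi$. A \emph{cocompact Fuchsian group} is a discrete cocompact subgroup of $\mathrm{PSL}_2(\R)$. Apart from the parity of the first Betti number, we use one restriction on K\"ahler groups.

\begin{thm}[Beauville {\cite[Corollaire 3.6]{Bea92}}; see also {\cite[\S4]{Del08}}]\label{Beauville}
Let $G$ be a K\"ahler group with a non-unitary character $\psi$ such that $H^1(G;\C_\psi)\neq 0$. Then $G$ has a finitely generated normal subgroup $K$ such that $G/K$ is a cocompact Fuchsian group.
\end{thm}

We also recall that a cocompact Fuchsian group has one end and exponential growth, being quasi-isometric to the hyperbolic plane. Each of its nontrivial finitely generated normal subgroups has finite index \cite{Gre60}.

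\section{Characters and covers}

In this section $E$ is any extension as in (\ref{Extension}), and $S=S_g$.

Let $\chi:S\rightarrow\R_{>0}$ be a character, possibly trivial, which is invariant under conjugation by $E$. Put $V_\chi=H^1(S;\C_\chi)$. This is the space of functions $c:S\rightarrow\C$ with $c(st)=c(s)+\chi(s)c(t)$, modulo the multiples of $\chi-1$. Its dimension is finite, and is at least $2g-2>0$ because $\Sigma_g$ has Euler characteristic $2-2g$. Since $\chi$ is invariant, $E$ acts linearly on $V_\chi$ by $(e\cdot c)(s)=c(e^{-1}se)$. For $t\in S$ the cocycle rule gives
\[c(t^{-1}st)=\chi(t)^{-1}\bigl(c(s)+(\chi(s)-1)c(t)\bigr),\]
so that
\begin{equation}\label{Scalar}
t\in S\ \text{ acts on }V_\chi\text{ as the scalar }\chi(t)^{-1}.
\end{equation}

\begin{lemma}\label{Eigenvalue}
If some element of $E$ has an eigenvalue on $V_\chi$ off the unit circle, then $H^1(E;\C_\psi)\neq0$ for some non-unitary character $\psi$ of $E$.
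\end{lemma}

\begin{proof}
A commutator in $E$ lies in $S$, so by (\ref{Scalar}) it acts as a positive scalar. It also has determinant $1$, so it acts trivially. Thus $E$ acts by commuting operators, and the given eigenspace contains a common eigenvector $v\neq 0$. Write $e\cdot v=\psi(e)^{-1}v$. The character $\psi$ is non-unitary, and $\psi|_S=\chi$ by (\ref{Scalar}).

The usual action of $A$ on $H^1(S;\C_\psi)=V_\chi$ is given by $c\mapsto\psi(e)\,e\cdot c$, and it fixes $v$. So the middle term of the inflation--restriction sequence
\[H^1(E;\C_\psi)\rightarrow H^1(S;\C_\psi)^A\rightarrow H^2\bigl(A;(\C_\psi)^S\bigr)\]
is nonzero. The module $(\C_\psi)^S$ is either zero or a nontrivial character of $A$. In both cases the last term vanishes, since multiplication by an element of an abelian group induces the identity on the cohomology of that group. Hence the first term is nonzero.
\end{proof}

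\begin{proposition}\label{Character}
There are a finite index subgroup $E_1\leq E$ containing $S$ and a non-unitary character $\psi$ of $E_1$ such that $H^1(E_1;\C_\psi)\neq0$.
\end{proposition}

\begin{proof}
First take $\chi=1$, so that $A$ acts on $V_\chi=H^1(S;\Z)\otimes\C$ by integer matrices. If some eigenvalue is off the unit circle, Lemma \ref{Eigenvalue} applies with $E_1=E$.

Otherwise all eigenvalues are roots of unity, by Kronecker's theorem. Suitable powers of the generators of $A$ then act unipotently. Let $E_1$ be the preimage of the subgroup generated by these powers. Commuting unipotent matrices have a common nonzero fixed vector, so there is a nonzero $E_1$-invariant homomorphism $u:S\rightarrow\R$. Now take $\chi=\exp u$. By (\ref{Scalar}), any $t\in S$ with $u(t)\neq0$ has an eigenvalue on $V_\chi$ off the unit circle, and Lemma \ref{Eigenvalue} applies to $E_1$.
\end{proof}

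The second fact comes from estimating the homology of a cover of $\Sigma_g$ in two ways.

\begin{proposition}\label{Growth}
Let $K$ be a finitely generated normal subgroup of $E$ such that $E/K$ is a cocompact Fuchsian group. Then $S\cap K=1$, and $SK\cong S\times K$ has finite index in $E$.
\end{proposition}

\begin{proof}
Put $N=S\cap K$, $Q=S/N$ and $B=K/N$. The group $Q$ is a finitely generated normal subgroup of $E/K$, and it is nontrivial because $E/K$ is not abelian. So $Q$ has finite index in $E/K$ and is itself cocompact Fuchsian. In particular $SK$ has finite index in $E$. As $[S,K]\subseteq N$, it remains only to prove that $N=1$.

Suppose $N\neq1$. Let $\widehat\Sigma\rightarrow\Sigma_g$ be the cover with fundamental group $N$ and deck group $Q$. Like $Q$, it has one end. It is not simply connected, so it contains an essential simple closed curve. Either this curve is nonseparating, or it bounds a compact subsurface, which must have positive genus. In both cases $\widehat\Sigma$ contains closed curves $a,b$ with intersection number $1$.

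The group $E/N$ acts by conjugation on $M=H_1(N;\Q)=H_1(\widehat\Sigma;\Q)$. Its subgroups $Q$ and $B$ commute with each other, and $Q$ acts by deck transformations. For a set $P\subseteq E/N$ and a subspace $U\subseteq M$, write $PU$ for the span of the translates $pU$, $p\in P$. Fix a finite symmetric generating set $T$ of $Q$ containing $1$, so that $T^n$ is the ball of radius $n$.

\medskip\noindent
\textbf{Upper bound.} The group $B$ embeds in $A$, so it is abelian and finitely presented. Since $K$ is finitely generated, $N$ is the normal closure in $K$ of a finite set. Hence $M=BU$ for a finite-dimensional subspace $U$, which we may take to contain $[a]$. Choose a finite set $P\subseteq B$ with $TU\subseteq PU$. Because $T$ commutes with $P$, induction gives $T^nU\subseteq P^nU$. As $B$ is abelian, it follows that
\[\dim T^nU\leq |P^n|\dim U\leq (n+1)^{|P|}\dim U.\]

\noindent
\textbf{Lower bound.} Let $W=a\cup b$. As $W$ is compact, the number $m$ of elements $q\in Q$ with $qW\cap W\neq\emptyset$ is finite. Take a maximal collection $q_1,\ldots,q_k\in T^n$ for which the sets $q_iW$ are pairwise disjoint. By maximality $km\geq|T^n|$. The intersection number of $q_ia$ with $q_jb$ is $\delta_{ij}$, so the classes $q_i[a]\in T^nU$ are linearly independent. Therefore
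\[\dim T^nU\geq |T^n|/m.\]

Since $Q$ has exponential growth, the two bounds contradict each other for large $n$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{Main}]
Take $E_1$ as in Proposition \ref{Character}. It is a K\"ahler group and again an extension of the form (\ref{Extension}). By Theorem \ref{Beauville} it has a finitely generated normal subgroup $K$ with cocompact Fuchsian quotient. By Proposition \ref{Growth}, $S_g\times K$ is a finite index subgroup of $E_1$. The group $K$ embeds in $A$, so it contains some $\Z^r$ with finite index. Thus $S_g\times\Z^r$ has finite index in $E$. This subgroup is K\"ahler, so its first Betti number $2g+r$ is even, and hence $r$ is even.
\end{proof}

\section{Hodge theory and Beauville's criterion}\label{Hodge}

We close with a proof of Theorem \ref{Beauville}. The method is Beauville's \cite{Bea92}, and we claim no novelty in this section. Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\geq2$. Besides the Albanese map and Stein factorization, we use three standard facts.

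\begin{enumerate}[(a)]
\item (Hodge decomposition.) Let $(L,\nabla=\partial+\bar\partial)$ be a unitary flat line bundle on a compact K\"ahler manifold. Holomorphic $L$-valued forms are $\nabla$-closed; in particular, holomorphic sections are flat. Every $\bar\partial$-closed $L$-valued $(0,1)$-form equals $\bar\beta+\bar\partial s$, for a holomorphic $L^{-1}$-valued $1$-form $\beta$ and a smooth section $s$.
\item (Hodge index theorem \cite[\S6.3]{Voi02}.) The form $\langle x,y\rangle=\int_X x\wedge y\wedge\omega^{n-2}$ on $H^{1,1}(X;\R)$ has signature $(1,h^{1,1}-1)$.
\item (See \cite{CKO03} or \cite[\S4.1]{Del08}.) Let $f:X\rightarrow C$ be a holomorphic map onto a compact Riemann surface, with connected fibers. Give each point of $C$ the greatest common divisor of the multiplicities of the components of its fiber as orbifold order. For a smooth fiber $F$, the sequence $\pi_1(F)\rightarrow\pi_1(X)\rightarrow\pi_1^{\mathrm{orb}}(C)\rightarrow1$ is exact.
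\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Beauville}]
Write $G=\pi_1(X)$. Multiplying $X$ by $\mathbb{P}^1$ if necessary, we have $n\geq2$. The nonzero class $\log|\psi|\in H^1(X;\R)$ is represented by the real part of a holomorphic $1$-form. So the local system $\C_\psi$ is defined by a connection $\nabla+\theta$, where $(L,\nabla)$ is a unitary flat line bundle and $\theta\neq0$ is a holomorphic $1$-form.

\medskip\noindent
\textbf{Step 1:} \emph{There is a meromorphic section $h$ of $L$ or $L^{-1}$ such that $h\theta$ is holomorphic but $h$ is not.}

Since $H^1(X;\C_\psi)=H^1(G;\C_\psi)\neq0$, there is an $L$-valued $1$-form $\xi$ which is closed but not exact for $\nabla+\theta$. Its $(0,1)$-part is $\bar\partial$-closed. By (a), after subtracting some $(\nabla+\theta)s$ we have $\xi=\alpha+\bar\beta$, with $\alpha$ of type $(1,0)$ and $\beta$ holomorphic. That $\xi$ is closed now means
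\begin{equation}\label{Closed}
\partial\alpha+\theta\wedge\alpha=0,\qquad \bar\partial\alpha+\theta\wedge\bar\beta=0.
\end{equation}

Suppose $\beta=0$. Then $\alpha$ is holomorphic, hence closed, and so $\theta\wedge\alpha=0$. Thus $\alpha=h\theta$ with $h$ meromorphic. If $h$ were holomorphic it would be flat, and $\xi=(\nabla+\theta)h$ would be exact.

Suppose $\beta\neq0$. By (\ref{Closed}) and consideration of types,
\[d(\alpha\wedge\bar\theta\wedge\beta\wedge\omega^{n-2})=(\theta\wedge\beta)\wedge\overline{(\theta\wedge\beta)}\wedge\omega^{n-2}.\]
The right side is a positive constant times $|\theta\wedge\beta|^2\omega^n$, so $\theta\wedge\beta=0$ by Stokes' theorem. Thus $\beta=h\theta$ with $h$ meromorphic. If $h$ were holomorphic it would be flat, and (\ref{Closed}) would give $d(h\alpha\wedge\omega^{n-1})=-\beta\wedge\bar\beta\wedge\omega^{n-1}$. Stokes' theorem would then force $\beta=0$.

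\medskip\noindent
\textbf{Step 2:} \emph{The form $\theta$ is pulled back from a curve.}

Let $D\neq0$ be the polar divisor of $h$. Its class is nonzero, as $\langle D,\omega\rangle>0$. The zero divisor of $h$ shares no component with $D$, and it has the same real class because $L$ is flat. Hence $\langle D,D\rangle\geq0$.

Let $J$ be the quotient of the Albanese torus of $X$ by the largest complex subtorus on which $\theta$ vanishes, and let $p:X\rightarrow J$ be the induced map. The form $\theta$ is pulled back from $J$, so $p$ is not constant. Let $Z$ be an irreducible component of $D$. Since $h\theta$ is holomorphic, $\theta$ vanishes on $Z$. It therefore vanishes on the complex subtorus generated by differences of points in the Albanese image of $Z$. So $p(Z)$ is a point.

If $\kappa$ is the pullback of a K\"ahler form on $J$, it follows that $\langle D,\kappa\rangle=0$. By (b) we get $\langle\kappa,\kappa\rangle\leq0$. As $\kappa$ is semipositive, this means that $p$ has rank at most $1$ everywhere. The Stein factorization of $p$ now gives a map $f:X\rightarrow C$ as in (c), which contracts each component of $D$ and satisfies $\theta=f^*\theta_C$ for a holomorphic $1$-form $\theta_C\neq0$.

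\medskip\noindent
\textbf{Step 3:} \emph{The group $\pi_1^{\mathrm{orb}}(C)$ is cocompact Fuchsian.}

The curve $C$ has positive genus, so the only case to exclude is a torus without orbifold points. In that case $\theta_C$ has no zeros. On a general fiber of $f$, the section $h$ is holomorphic and nonzero, hence flat. By (c), the holonomy of $L$ therefore factors through $\pi_1(C)$.

Let $Z$ be a component of $D$. Choose a small disk centered at $f(Z)$, with a coordinate $w$ such that $\theta_C=dw$. Over this disk the flat bundle $L$ is trivial, so $h$ is a function. It is holomorphic off the central fiber, hence equal to $h_0\circ f$ for a holomorphic function $h_0$ on the punctured disk. Near a general point of $Z$ we have $w\circ f=z^m$, where $m\geq1$ and $z$ is a local coordinate defining $Z$. There
\[h\theta=m\,z^{m-1}h_0(z^m)\,dz.\]
This form is holomorphic, so the Laurent series of $h_0$ has no negative powers. But then $h$ has no pole along $Z$, a contradiction.

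\medskip
By (c), the kernel $K$ of $G\twoheadrightarrow\pi_1^{\mathrm{orb}}(C)$ is a quotient of the fundamental group of a compact manifold, and so it is finitely generated.
\end{proof}

\end{document}
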